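\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\ol}{\overline}
\newcommand{\sot}{\textsc{sot}}
\newcommand{\wot}{\textsc{wot}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Unique preduals via Egorov's Theorem]{Unique Preduals of Free Semigroup Algebras via Egorov's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
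We give a short, self-contained proof of the theorem of Davidson and Wright
that free semigroup algebras have strongly unique preduals.
It combines the parallelogram law with a version of Egorov's Theorem,
and it assumes no earlier result on uniqueness of preduals.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

The norm of a von Neumann algebra determines its weak-$*$ topology.
This is due to Grothendieck \cite{Gr} in the commutative case and to Sakai \cite{Sakai} in general.
The same is true of $H^\infty$ by Ando \cite{Ando}, and of corners of von Neumann
algebras by Effros, Ozawa and Ruan \cite{EOR}.
Davidson and Wright \cite{DW} proved it for every \textit{free semigroup algebra},
that is, every \wot-closed unital algebra generated by $n$ isometries with
pairwise orthogonal ranges, where $1\le n\le\infty$.

Their proof begins with the algebra $\fL_n$ of the left regular representation
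of the free semigroup. For $n\ge2$, they show that the Fourier coefficients belong
to every predual, and for $n=1$ they appeal to Ando.
The general case is then assembled from the Structure Theorem of Davidson,
Katsoulis and Pitts \cite{DKP}, the theorems of Sakai and of Effros, Ozawa and Ruan,
and an argument which splits an arbitrary predual into two pieces.
Kennedy and Yang \cite{KY} later gave another proof for $\fL_n$, valid also for its
weak-$*$ closed quotients. It rests on a Lebesgue decomposition of the dual space,
obtained by applying the Structure Theorem to the universal representation.

In this note, we prove the theorem of Davidson and Wright for all $n$ at once,
using only textbook facts.
There are two steps. The first is general: a bounded net $(A_\alpha)$ tends to $0$ in
\textit{every} weak-$*$ topology if the algebra contains contractions $T$,
arbitrarily close to $I$ in the weak operator topology, with $\|A_\alpha T\|\to0$.
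The second step supplies such contractions, just as Egorov's Theorem supplies
characteristic functions in $L^\infty$. They are built from resolvents $(I+h)^{-1}$,
where the real part of $h$ is a weighted sum of operators $A^*A$.
This is possible because $p^*p$ is the real part of a polynomial whenever
$p$ is a polynomial in the generators.
The uniqueness theorems of Sakai, Ando, and Kennedy and Yang come out of the same argument.
The first step alone proves the other theorem of \cite{DW}, on algebras with
many compact operators.

Several ingredients have a history.
Balls of radius $\sqrt{1+|\lambda|^2}$ and row--column factorizations are both used in
\cite{DW}, the latter in an argument modelled on \cite{Ando};
Lemma~\ref{L:test} is a variation on these.
Lemma~\ref{L:structure} is an elementary fragment of the Structure Theorem,
and its proof follows ideas of \cite{DKP}.
Resolvents of elements with prescribed real part are a classical tool for constructing
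peak sets. Ueda \cite{Ueda} used them, with weights like ours, to extend the
Amar--Lederer theorem to finite maximal subdiagonal algebras and to show that
these have unique preduals; see also \cite{BLab}.
The Egorov Theorem for von Neumann algebras is due to Sait\^o \cite{Saito},
and the fact about $p^*p$ is the semi-Dirichlet property of \cite{DK}.
Our contribution is to apply an Egorov theorem directly to a strongly null sequence,
so that no decomposition into normal and singular functionals is needed.

\section{Background}\label{S:back}

Let $\fA$ be a weak-$*$ closed unital subalgebra of $\B(\H)$.
A \textit{predual} of $\fA$ is a closed subspace $E$ of $\fA^*$ for which the
natural map $\fA\to E^*$ is a surjective isometry.
All closed balls of $\fA$ are then $\sigma(\fA,E)$ compact.
Unless another predual is mentioned, ``weak-$*$'' refers to the topology inherited from $\B(\H)$.
The weak-$*$ continuous functionals form the standard predual $\fA_*$, and
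$\fA$ has a \textit{strongly unique predual} if there is no other.
To prove this, it is enough to show that every predual $E$ is contained in $\fA_*$.
For $E$ is closed and separates the points of $\fA=(\fA_*)^*$, so the Hahn--Banach
Theorem then gives $E=\fA_*$.

We use the following standard facts; see \cite[Chapter~II]{Tak}.
\begin{enumerate}
\item[(a)] A convex set of operators has the same closure in the \wot, \sot\ and
\sot$*$ topologies. The \wot\ and weak-$*$ topologies agree on the unit ball of $\fA$,
and make it compact.
\item[(b)] A \wot-closed left ideal of a von Neumann algebra $\fW$ has the form $\fW P$
for a projection $P\in\fW$.
\item[(c)] If $\psi\in\fA^*$ tends to $0$ along every net of contractions that
tends \sot\ to $0$, then $\psi\in\fA_*$.
\end{enumerate}
For (c), note that the unit ball of $\ker\psi$ is \sot-closed, and apply (a) and the
Krein--\v{S}mulian Theorem.

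An arbitrary predual enters our argument only through the next lemma.

\begin{lem}\label{L:test}
Let $(A_\alpha)$ and $(T_\beta)$ be nets of contractions in $\fA$.
Suppose that $T_\beta\to I$ in the \wot, and that $\lim_\alpha\|A_\alpha T_\beta\|=0$
for each $\beta$. Then $\phi(A_\alpha)\to0$ for every $\phi$ in every predual $E$ of $\fA$.
\end{lem}

\begin{proof}
By compactness, it suffices to show that any $\sigma(\fA,E)$ cluster point $B$ of
$(A_\alpha)$ is $0$.
For a contraction $T$, the parallelogram law gives
$\|(I+T)y\|^2+\|(I-T)y\|^2\le4\|y\|^2$.
So for $\lambda\in\bC$,
\[
 \|I+T_\beta+\lambda A_\alpha(I-T_\beta)\|
 =\left\|\begin{bmatrix}I&\lambda A_\alpha\end{bmatrix}
 \begin{bmatrix}I+T_\beta\\ I-T_\beta\end{bmatrix}\right\|
 \le2\sqrt{1+|\lambda|^2}.
\]
Since $\|A_\alpha T_\beta\|\to0$ and closed balls are $\sigma(\fA,E)$ closed, we get
$\|I+T_\beta+\lambda B\|\le2\sqrt{1+|\lambda|^2}$.
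Taking the \wot\ limit in $\beta$ yields $\|2I+\lambda B\|\le2\sqrt{1+|\lambda|^2}$.
Thus each unit vector $y$ satisfies
\[
 4+4\re\big(\lambda\ip{By,y}\big)\le\big|2+\lambda\ip{By,y}\big|^2\le4+4|\lambda|^2 .
\]
As $\lambda$ may be small and have any argument, $\ip{By,y}=0$. Hence $B=0$.
\end{proof}

\section{Free semigroup algebras}\label{S:fsg}

Let $\fS$ be the free semigroup algebra generated by isometries $S_i$ on $\H$,
so that $S_i^*S_j=\delta_{ij}I$. We place no restriction on the number of generators
or on the dimension of $\H$.
A \textit{polynomial} is a linear combination of words $S_w$ in the generators,
the empty word being $I$.
Let $\fW$ be the von Neumann algebra generated by $\fS$, and let $\fS_0$ be the
\wot-closed span of the nonempty words.
Then $\fS_0$ is an ideal of $\fS$, and $\fS=\bC I+\fS_0$.
Also $S_i^*\fS_0\subset\fS$, as one sees by checking on words.

Passing to a finite ampliation $\fS^{(m)}$ changes neither the norm nor the
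\wot\ and weak-$*$ topologies. So we are free to do this in the following lemma.

\begin{lem}\label{L:structure}
After replacing $\fS$ by a finite ampliation, there are a vector $\zeta$ of norm $0$ or $1$
and a projection $P\in\fS$ such that
\[
 \{A\in\fS:\ip{A\zeta,\zeta}=0\}=\fS_0
 \quad\text{and}\quad
 \{A\in\fS:A\zeta=0\}=\fW P .
\]
\end{lem}

\begin{proof}
If $I\in\fS_0$, take $\zeta=0$.
Otherwise, since $\fS_0$ is \sot-closed, some finite ampliation has a vector $y$
outside $\M=\ol{\fS_0y}$.
Let $\zeta$ be the component of $y$ orthogonal to $\M$, normalized.
As $\fS_0$ maps both $y$ and $\M$ into $\M$, we have $\fS_0\zeta\subset\M\perp\zeta$.
The first identity now follows from $\fS=\bC I+\fS_0$.

In either case, $\fJ=\{A\in\fS:A\zeta=0\}$ is contained in $\fS_0$.
Hence $S_i^*\fJ\subset\fS$, and so $\fJ$ is invariant under left multiplication by
$S_i^*$ as well as by $S_i$. Being \wot-closed, it is a left ideal of $\fW$,
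and (b) provides $P$.
\end{proof}

Next we cut the identity into pieces, each controlled by one vector.
Choose a maximal family of unit vectors $x_j\in P\H$ for which the projections $Q_j$
onto $\ol{\fW'x_j}$ are pairwise orthogonal.
These projections lie in $\fW P\subset\fS$, and they sum to $P$ by maximality.
If $\zeta=0$, then $P=I$. If $\zeta\ne0$, add the pair $(\zeta,P^\perp)$ to the family.
We now have pairs $(x_j,Q_j)$ with $Q_j\in\fS$ and $\sum_jQ_j=I$,
and each pair $(x,Q)$ satisfies
\begin{equation}\label{E:support}
 Qx=x,\quad\text{and}\quad AQ=0\ \text{ whenever $A\in\fS$ and $Ax=0$.}
\end{equation}
For $(\zeta,P^\perp)$ this is Lemma~\ref{L:structure}, and for the other pairs it holds
because $A$ commutes with $\fW'$.

Here is the Egorov theorem that we need.

\begin{lem}\label{L:egorov}
Let $(x,Q)$ be one of these pairs. Suppose that $A_1,A_2,\ldots\in\fS Q$ and
$s=\sum_k\|A_kx\|^2<\infty$. Then there is a contraction $T\in\fS$ with
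$\re\ip{Tx,x}\ge1-s$ and $\|A_kT\|\le1$ for all $k$.
\end{lem}

\begin{proof}
The conditions on $T$ are \wot-closed. So by compactness we may assume that there
are only finitely many $A_k$.

Suppose that some $h\in\fS$ has $\re h=\sum_kA_k^*A_k$.
Then $\|I-\ep(I+h)\|<1$ for small $\ep>0$, so $T=(I+h)^{-1}$ exists in $\fS$.
For $y\in\H$,
\[
 \|Ty\|^2+\sum_k\|A_kTy\|^2=\re\ip{(I+h)Ty,Ty}\le\|y\|\,\|Ty\| .
\]
Thus $T$ and all $A_kT$ are contractions. It remains to find $h$ and to estimate $\ip{Tx,x}$.

If $Q\le P$, take $h=\sum_kA_k^*A_k$, which lies in $\fW P\subset\fS$.
Then $T\ge I-h$, and so $\ip{Tx,x}\ge1-s$.

Now let $x=\zeta$. The unital functional $\chi(A)=\ip{A\zeta,\zeta}$ is multiplicative
on $\fS$, because its kernel is the ideal $\fS_0$.
Assume first that the $A_k$ are polynomials.
Each product $S_v^*S_w$ is a word, the adjoint of a word, or $0$.
So $\sum_kA_k^*A_k=q+r^*$ for some polynomials $q$ and $r$, and being self-adjoint,
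this sum equals $\re(q+r)$.
Take $h=q+r+itI$, with the real number $t$ chosen to make $\chi(h)$ real.
Then $\chi(h)=s$, and $\chi(T)=(1+s)^{-1}\ge1-s$.

For general $A_k$, use (a) to choose nets of polynomials $p_{k,\gamma}$ tending
\sot$*$ to $A_k$, and let $T_\gamma$ be the contraction just constructed
from $(p_{k,\gamma})_k$.
On a subnet, $T_\gamma$ tends \wot\ to a contraction $T\in\fS$.
Then $\chi(T)=\lim_\gamma\big(1+\sum_k\|p_{k,\gamma}\zeta\|^2\big)^{-1}=(1+s)^{-1}$, and
\[
 |\ip{A_kTy,z}|=\lim_\gamma|\ip{T_\gamma y,p_{k,\gamma}^*z}|\le\|y\|\,\|z\|
 \quad\text{for all } y,z\in\H. \qedhere
\]
\end{proof}

The theorem follows by applying Lemma~\ref{L:test} twice.

\begin{thm}\label{T:main}
If $\fS$ is a free semigroup algebra on $n$ generators, $1\le n\le\infty$,
then $\fS_*$ is its strongly unique predual.
\end{thm}

\begin{proof}
Let $\phi$ belong to a predual of $\fS$. We must show that $\phi\in\fS_*$.

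For a finite set $F$ of indices, put $Q_F=\sum_{j\in F}Q_j$, and pick a contraction
$A_F\in\fS$ with $|\phi(A_FQ_F^\perp)|\ge\frac12\|\phi(\,\cdot\,Q_F^\perp)\|$.
We have $A_FQ_F^\perp Q_G=0$ once $F\supset G$, and $Q_G\to I$.
So $\phi(A_FQ_F^\perp)\to0$ by Lemma~\ref{L:test}.
Thus $\phi$ is the norm limit of the functionals $\phi(\,\cdot\,Q_F)$, and it is enough
to prove that $\phi(\,\cdot\,Q)\in\fS_*$ for each of our pairs $(x,Q)$.

Suppose that this fails. Since $Qx=x$, (c) provides $\delta>0$ and contractions
$A_k\in\fS Q$ with $|\phi(A_k)|\ge\delta$ and $\|A_kx\|\le2^{-k}$.
Apply Lemma~\ref{L:egorov} to $(kA_k)_{k\ge m}$ to get contractions $T_m\in\fS$ with
\[
 \re\ip{T_mx,x}\ge1-\sum_{k\ge m}k^24^{-k}
 \quad\text{and}\quad
 \|A_kT_m\|\le\frac1k\ \text{ for } k\ge m .
\]
Then $T_mx\to x$. So every \wot\ cluster point $T$ of $(T_m)$ has $(I-T)x=0$,
whence $TQ=Q$ by \eqref{E:support}.
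Therefore the contractions $T_m'=QT_mQ+Q^\perp$ tend \wot\ to $I$.
Moreover $A_kT_m'=A_kT_mQ$ tends to $0$ in norm as $k\to\infty$.
Lemma~\ref{L:test} gives $\phi(A_k)\to0$, a contradiction.
\end{proof}

Taking $S_1$ to be the unilateral shift gives Ando's Theorem.
When $P=I$, the generators play no part after Lemma~\ref{L:structure},
so the proof applies verbatim to any von Neumann algebra.
The proof also passes to quotients.

\begin{cor}\label{C:quotient}
Let $\pi$ be a unital, contractive, weak-$*$ continuous homomorphism of a free semigroup
algebra $\fS$ onto a weak-$*$ closed unital operator algebra $\fA$.
Then $\fA$ has a strongly unique predual.
\end{cor}

\begin{proof}
Let $\phi$ lie in a predual of $\fA$.
The hypotheses of Lemma~\ref{L:test} are preserved by $\pi$, so $\phi\circ\pi$ satisfies
its conclusion on $\fS$. Nothing else about the functional was used in proving
Theorem~\ref{T:main}. Hence $\phi\circ\pi\in\fS_*$.
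By the Open Mapping Theorem, the unit ball of $\ker\phi$ is the intersection of the unit
ball of $\fA$ with the image of some closed ball of $\ker(\phi\circ\pi)$.
So it is weak-$*$ compact, and $\phi\in\fA_*$ by the Krein--\v{S}mulian Theorem.
\end{proof}

The quotient of $\fS$ by a proper weak-$*$ closed ideal is again a dual operator algebra
\cite[\S2.7]{BLM}. So for $\fS=\fL_n$, this recovers the uniqueness theorem of \cite{KY}.

\section{Algebras with a dense ideal of compact operators}\label{S:compact}

Write $\fK$ for the compact operators on $\H$.
The following result goes back to Ruan \cite{Ruan}, using methods of Godefroy.
It was reproved in \cite{DW} by constructing special approximate identities, and
Godefroy \cite{Go} gave a short topological proof for spaces of operators on a
separable reflexive space. It is also immediate from Lemma~\ref{L:test}.

\begin{thm}\label{T:compact}
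If $\fA\subset\B(\H)$ is a weak-$*$ closed unital algebra in which $\fA\cap\fK$ is
weak-$*$ dense, then $\fA$ has a strongly unique predual.
\end{thm}

\begin{proof}
The bidual of $\fA\cap\fK$ is its weak-$*$ closure in $\fK^{**}=\B(\H)$, which is $\fA$.
So Goldstine's Theorem gives compact contractions $T_\beta\in\fA$ tending \wot\ to $I$.
If contractions $A_\alpha\in\fA$ tend \sot\ to $0$, then $\|A_\alpha T_\beta\|\to0$
for each $\beta$, because $T_\beta$ is compact.
By Lemma~\ref{L:test} and (c), every predual is contained in $\fA_*$.
\end{proof}

\end{document}
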